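\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{\textbf{A short proof of the Fowler asymptotics for the Yamabe equation in dimension $6$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xiong and Zhang that, in dimension $6$, a positive solution of the Yamabe equation with a non-removable isolated singularity is asymptotic to a Fowler solution. Apart from standard linear elliptic theory, we use only the Caffarelli--Gidas--Spruck classification of global solutions of the flat equation.
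\end{abstract}

\section{Introduction}

Let $B_1$ be the unit ball of $\R^6$, equipped with a smooth metric $g$. After a linear change of coordinates we may assume that $g_{ij}(0)=\delta_{ij}$. In this dimension the conformal Laplacian is $L_g=\Delta_g-\frac15R_g$, and the Yamabe equation with an isolated singularity reads
\begin{equation}\label{Y}
-L_gu=24u^2,\quad u>0\qquad\mbox{in }B_1\setminus\{0\}.
\end{equation}
The model singularities are the Fowler solutions $u_0(x)=|x|^{-2}\psi(-\ln|x|)$ of the flat equation. Here the \emph{Fowler profile} $\psi$ is a positive periodic, possibly constant, solution of
\begin{equation}\label{ode}
\psi''-4\psi+24\psi^2=0.
\end{equation}

For flat metrics in any dimension $n\ge3$, Caffarelli--Gidas--Spruck \cite{CGS} showed that every non-removable singularity is asymptotic to a Fowler solution, and Korevaar--Mazzeo--Pacard--Schoen \cite{KMPS} found another proof with refined asymptotics. Arbitrary smooth metrics were treated by Marques \cite{M} for $n\le5$ and by Xiong--Zhang \cite{XZ} for $n=6$. The purpose of this paper is a simpler proof of the latter result.

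\begin{thm}[Xiong--Zhang]\label{main}
Let $u\in C^2(B_1\setminus\{0\})$ solve \eqref{Y}, and assume that the singularity at $0$ is not removable. Then there are a Fowler solution $u_0$ and $\alpha>0$ such that
\[
u(x)=u_0(x)\big(1+O(|x|^\alpha)\big)\quad\mbox{as }x\to0.
\]
\end{thm}

Han--Xiong--Zhang \cite{HXZ} extended Theorem \ref{main} to metrics that are flat to order $\frac{n-2}2$ at the singular point, for $n\le24$. Recently Han--Jiang--Wang--Xiong--Zhang proved it for all smooth metrics when $7\le n\le29$ \cite{HJ1}, and gave counterexamples for $n\ge30$ \cite{HJ2}.

The difficulty lies in the two bounds $C^{-1}|x|^{-2}\le u\le C|x|^{-2}$. In \cite{M,XZ,HXZ} the upper bound is proved by moving planes or spheres, with auxiliary functions that compensate for the curvature. The work closest to ours is \cite[Section 3]{HJ1}, which avoids reflections. It subtracts a bubble from the solution and exploits the sign of the nonlinear remainder, the positivity of $u$ on a fixed outer sphere, and the kernel of the linearized operator. Our proof rests on the same three facts. In \cite{HJ1} they are combined through an integral identity, which requires conformal normal coordinates, an exterior solution of the adjoint equation and Green function estimates. We use one explicit barrier instead. We divide the difference between the solution and the bubble by its size and pass to a limit, a device familiar from Chen--Lin \cite{CL2}. The point is to measure this size \emph{from below only}, so that the puncture and any other bubbles are harmless. Ordinary normal coordinates of one scalar-flat metric suffice, because the curvature error then has zero spherical mean in the limit.

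For the lower bound we use the Pohozaev identity at radii where $|x|^2u$ is small, as in \cite{KMPS,CL3,M,XZ,HXZ}. In \cite{XZ} the error in this identity is controlled by sharp estimates for an ordinary differential inequality along each neck. We observe that the error is at most $C\int_{B_r}u^2$. In dimension $6$ this integral is a multiple of the flux of $u$ through $\pa B_r$, so the divergence theorem replaces the neck analysis.

That the two bounds imply Theorem \ref{main} is Theorem 8 of \cite{M}, and \cite{XZ} concludes by quoting it. To be self-contained we include a brief proof, whose ingredients are known. The reduction to an equation for the spherical mean follows \cite{CGS,TZ,HLT}, and powers of a Fowler profile are familiar comparison functions in the linear theory; compare \cite{KMPS,MP}.

The only nonlinear result that we quote is the following.

\begin{thm}[\cite{CGS}]\label{cgs}
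Let $U(y)=(1+|y|^2)^{-2}$. Every positive $C^2$ solution of $-\Delta v=24v^2$ in $\R^6$ has the form $\mu^2U(\mu(y-y_0))$ with $\mu>0$ and $y_0\in\R^6$. Every positive $C^2$ solution in $\R^6\setminus\{0\}$ that is unbounded near $0$ is radially symmetric.
\end{thm}

Section \ref{s:2} contains the upper bound, Section \ref{s:3} the lower bound, and Section \ref{s:4} the convergence. Throughout, $\av{\cdot}$ denotes the mean over $\theta\in\Sph^5$. Constants may depend on $g$ and $u$, but not on the index $k$ or on the point.

\section{The upper bound}\label{s:2}

We first normalize the metric. On a small ball the first Dirichlet eigenvalue of $-L_g$ is positive, so there is a smooth $\kappa>0$ near $0$ with $L_g\kappa=0$ and $\kappa(0)=1$. The metric $\kappa g$ is scalar-flat, and $u/\kappa$ solves its Yamabe equation. We replace $(g,u)$ by $(\kappa g,u/\kappa)$ and pass to normal coordinates at $0$. This multiplies $u$ and $|x|$ by factors $1+O(|x|)$. Since Fowler solutions satisfy $|x||\nabla u_0|\le Cu_0$, the statement of Theorem \ref{main} is unaffected. Thus, from now on,
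\begin{equation}\label{eq}
R_g\equiv0,\qquad -\Delta_gu=24u^2\quad\mbox{in }\overline{B_\delta}\setminus\{0\}.
\end{equation}
We fix $\delta\in(0,1)$ so small that normal coordinates of radius $3\delta$ exist at every $p\in B_\delta$, and that $\rho=d_g(\cdot,p)$ satisfies, at $\exp_p(\rho\theta)$ with $0<\rho\le 2\delta$,
\begin{equation}\label{dist}
\Delta_g\rho=\frac5\rho-\frac\rho3\,\Ric_p(\theta,\theta)+O(\rho^2)\ge\frac4\rho .
\end{equation}
The expansion is the standard one and is uniform in $p$.

\begin{thm}\label{upper}
We have $u(x)\le C|x|^{-2}$ in $B_\delta\setminus\{0\}$.
\end{thm}

The proof needs two linear lemmas.

\begin{lem}\label{mp}
Let $0<r\le\delta$ and $f\in C^2(\overline{B_r}\setminus\{0\})$. If $\Delta_gf\le0$ and $\liminf_{x\to0}|x|f(x)\ge0$, then $f\ge\min_{\pa B_r}f$. In particular, $u\ge b:=\min_{\pa B_\delta}u>0$.
\end{lem}

\begin{proof}
By \eqref{dist}, $\Delta_g|x|^{-1}<0$. For $\eta>0$ the function $f+\eta|x|^{-1}$ is superharmonic and tends to $+\infty$ at $0$, so its minimum is attained on $\pa B_r$. Let $\eta\to0$.
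\end{proof}

\begin{lem}\label{liou}
Let $F\in C(\R^6)$ have zero mean on every sphere centered at $0$. Suppose that $\beta\ge0$ and $\varphi\in C^2(\R^6)$ satisfy
\[
-\Delta\varphi=48U\varphi+\beta F,\qquad \varphi(0)=0,\quad\nabla\varphi(0)=0,\qquad \varphi\ge\beta-\frac{C}{1+|y|^2}.
\]
Then $\beta=0$ and $\varphi\equiv0$.
\end{lem}

\begin{proof}
Let $Y$ be a spherical harmonic of degree $\ell$ and put $a(r)=\av{\varphi(r\theta)Y(\theta)}$, so that $a=O(r^2)$ as $r\to0$. If $\ell=0$ or $\beta=0$, then
\[
a''+\frac5ra'+\frac{48r^2U-\ell(\ell+4)}{r^2}\,a=0 .
\]
A nonzero solution of this equation behaves like a nonzero multiple of $r^\ell$ or $r^{-\ell-4}$ as $r\to0$. Taking $\ell=0$, we find $\av{\varphi(r\theta)}\equiv0$. Averaging the lower bound for $\varphi$ and letting $r\to\infty$ gives $\beta=0$. The equation for $a$ therefore holds for all $\ell$, and $a\equiv0$ for $\ell=1$ as well.

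Since $\varphi$ has zero means, $\av{|\varphi(r\theta)|}=2\av{\varphi^-(r\theta)}\le 2C(1+r^2)^{-1}$. So $a$ tends to $0$ at both ends of $(0,\infty)$. For $\ell\ge2$ we have $48r^2U\le12\le\ell(\ell+4)$, and the maximum principle gives $a\equiv0$. Hence $\varphi\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Suppose that $|q_k|^2u(q_k)\to\infty$ for some $q_k\to0$. We pass to subsequences without further mention.

\step{Step 1. Selecting a bubble.}
This step is standard. Let $p_k$ maximize $(\frac12|q_k|-|x-q_k|)^2u(x)$ over the ball $|x-q_k|\le\frac12|q_k|$. Put $2s_k=\frac12|q_k|-|p_k-q_k|$ and $\lambda_k=u(p_k)^{-1/2}$. Then $s_k/\lambda_k\to\infty$, and $u\le4u(p_k)$ for $|x-p_k|\le s_k$. By elliptic estimates and Theorem \ref{cgs}, the functions $\lambda_k^2u(p_k+\lambda_ky)$ converge in $C^2_{loc}(\R^6)$ to some $\mu^2U(\mu(y-y_0))$. The limit has a strict maximum at $y_0$, so $u$ has local maximum points $x_k=p_k+\lambda_k(y_0+o(1))$.

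Put $\va_k=u(x_k)^{-1/2}$, and identify the tangent space at $x_k$ with $\R^6$ by orthonormal frames that converge to the standard one. Then $x_k\to0$, $|x_k|/\va_k\to\infty$, and
\begin{equation}\label{bubble}
v_k(y):=\va_k^2\,u(\exp_{x_k}\va_ky)\to U(y)\quad\mbox{locally uniformly in }\R^6.
\end{equation}

\step{Step 2. A one-sided barrier.}
In this step we mostly omit the index $k$. With $\rho=d_g(\cdot,x_k)$, define on $\overline{B_\delta}$ the smooth functions
\[
V=\frac{\va^2}{(\va^2+\rho^2)^2},\qquad \Theta=\frac{\va^2}{\va^2+\rho^2}.
\]
As functions of $\rho$ they satisfy
\[
V''+\frac5\rho V'=-24V^2,\qquad V'=-\frac{4\rho V}{\va^2+\rho^2},\qquad \Theta'=-2\rho V,\qquad\Theta''\le6V.
\]
Hence \eqref{dist} gives $\Delta_g\Theta\le-2V$ and
\begin{equation}\label{E}
E:=\Delta_gV+24V^2=\Big(\frac43\Ric_{x_k}(\theta,\theta)+O(\rho)\Big)\frac{\rho^2V}{\va^2+\rho^2}.
\end{equation}
In particular $|E|\le CV$. Since $u^2-V^2\ge2V(u-V)$, we obtain
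\begin{equation}\label{diff}
-\Delta_g(u-V)=24(u+V)(u-V)+E\ge48V(u-V)-CV.
\end{equation}

We measure $u-V$ from below by
\[
m=m_k:=\sup_{B_\delta\setminus\{0\}}(b-u+V).
\]
This number is finite because $u\ge b$, and $m\ge b$ because $u(x_k)=V(x_k)$. As $u-V\ge-m$, \eqref{diff} yields $-\Delta_g(u-V)\ge-CmV$. On $\pa B_\delta$ we have $\rho\ge\delta/2$ for large $k$, and so $u-V-b\ge-V\ge-Cm\Theta$ there. Thus, for a large $C_1$ independent of $k$, the function $u-V-b+C_1m\Theta$ is superharmonic in $B_\delta\setminus\{0\}$ and nonnegative on $\pa B_\delta$. It is also bounded below, so Lemma \ref{mp} gives
\begin{equation}\label{barrier}
b-u+V\le C_1m\Theta\quad\mbox{in }B_\delta\setminus\{0\}.
\end{equation}

\step{Step 3. Passing to the limit.}
Let $D_k$ be the set $B_\delta\setminus\{0\}$ written in the coordinates $x=\exp_{x_k}\va_ky$. It contains any given ball for large $k$. Put
\[
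\varphi_k(y)=\frac{(u-V)(\exp_{x_k}\va_ky)}{m_k},\qquad\beta_k=\frac b{m_k}\in(0,1].
\]
We have $\varphi_k(0)=0$, and $\nabla\varphi_k(0)=0$ because $x_k$ is a critical point of both $u$ and $V$. The definition of $m_k$ and \eqref{barrier} become
\begin{equation}\label{norm}
\sup_{D_k}(\beta_k-\varphi_k)=1,\qquad \beta_k-\varphi_k\le\frac{C_1}{1+|y|^2}\quad\mbox{in }D_k.
\end{equation}
The rescaled metrics $g_k$ converge smoothly on compact sets to the Euclidean metric, and the equality in \eqref{diff} reads
\[
-\Delta_{g_k}\varphi_k=24(v_k+U)\varphi_k+\beta_kF_k,\qquad F_k(y)=b^{-1}\va_k^2E(\exp_{x_k}\va_ky).
\]
By \eqref{E}, $F_k$ converges locally uniformly to
\[
F(y)=\frac4{3b}\,\frac{\Ric_0(y,y)}{(1+|y|^2)^3},
\]
where $\Ric_0$ is the Ricci tensor of $g$ at the origin. Since $R_g(0)=0$, the function $F$ has zero spherical means.

The function $1+\varphi_k$ is nonnegative and equals $1$ at the origin. By \eqref{bubble} it solves a linear equation whose coefficients and right-hand side are locally bounded uniformly in $k$. The Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} then bounds $\varphi_k$ on compact sets. By elliptic estimates, $\varphi_k\to\varphi$ in $C^1_{loc}(\R^6)$ and $\beta_k\to\beta$, where $\varphi$ is smooth and $(\varphi,\beta)$ satisfies the hypotheses of Lemma \ref{liou}. Therefore $\beta_k-\varphi_k\to0$ locally uniformly. But \eqref{norm} says that $\beta_k-\varphi_k$ has supremum $1$ and is at most $\frac12$ for $|y|^2\ge2C_1$. This is a contradiction.
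\end{proof}

From here on we use cylindrical variables. For $t\ge T_0:=-\ln(\delta/2)$, let
\[
W(t,\theta)=e^{-2t}u(e^{-t}\theta),\qquad w(t)=\av{W(t,\theta)}.
\]

\begin{cor}\label{harnack}
For $t\ge T_0$ we have $w\le C$, $\;W\ge w/C$, $\;W+|\nabla W|+|\nabla^2W|\le Cw$, and
\begin{equation}\label{cyl}
W_{tt}+\Delta_\theta W-4W+24W^2=O(e^{-2t}w).
\end{equation}
\end{cor}

\begin{proof}
By Theorem \ref{upper}, the functions $v(y)=r^2u(ry)$ are uniformly bounded on $\frac12<|y|<2$, and hence uniformly bounded in $C^1$ on smaller annuli. Regard their equation as a linear one with potential $24v$. The Harnack inequality and the Schauder estimates give the stated bounds. In normal coordinates they imply
\[
|(\Delta-\Delta_g)u|\le C\big(|x|^2|\nabla^2u|+|x||\nabla u|\big)\le Cu.
\]
The left-hand side of \eqref{cyl} equals $|x|^4(\Delta u+24u^2)=|x|^4(\Delta-\Delta_g)u$, so \eqref{cyl} follows.
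\end{proof}

\section{The lower bound and removability}\label{s:3}

Define the Pohozaev integral
\[
P(t)=\av{W_t^2-|\nabla_\theta W|^2-4W^2+16W^3}.
\]
Corollary \ref{harnack} gives $|P|\le Cw^2$ and
\begin{equation}\label{poh}
P'=2\av{W_t\,(W_{tt}+\Delta_\theta W-4W+24W^2)}=O(e^{-2t}w^2).
\end{equation}
In particular $P_\infty=\lim_{t\to\infty}P(t)$ exists.

\begin{thm}\label{lower}
If $0$ is not removable, then $\liminf_{t\to\infty}w(t)>0$.
\end{thm}

\begin{proof}
If $u$ were bounded, it would satisfy $|\nabla u|\le C/|x|$. It would then be an $H^1$ weak solution across $0$, and hence smooth. So $u$ is unbounded. By Lemma \ref{mp}, $\min_{\pa B_r}u$ is nonincreasing in $r$, and by Corollary \ref{harnack} it is comparable to $\max_{\pa B_r}u$. Hence $u(x)\to\infty$ as $x\to0$, that is,
\begin{equation}\label{infty}
e^{-2t}=o(w(t))\quad\mbox{as }t\to\infty.
\end{equation}
Suppose that $\liminf w=0$. Then $P_\infty=0$, because $|P|\le Cw^2$.

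\step{Claim 1.} $P(t)=o(w(t)^2)$ as $t\to\infty$.

\medskip
By Corollary \ref{harnack}, the flux of $\nabla u$ through $\pa B_r$, $r=e^{-t}$, is $O(e^{-2t}w(t))$. In particular it tends to $0$ with $r$. Integrating \eqref{eq} over $B_r\setminus B_s$ and letting $s\to0$, we get $\int_{B_r}u^2\,\ud x\le Ce^{-2t}w(t)$. So \eqref{poh} gives
\[
|P(t)|\le C\int_t^\infty e^{-2s}w(s)^2\,\ud s\le C\int_{B_r}u^2\,\ud x\le Ce^{-2t}w(t),
\]
and the claim follows from \eqref{infty}.

\step{Claim 2.} If $t_k\to\infty$ and $w(t_k)\to0$, then $|w'(t_k)|/w(t_k)\to2$.

\medskip
It suffices to prove this along a subsequence of any such sequence. By Corollary \ref{harnack}, which includes $|w'|\le Cw$, the functions $W(t_k+t,\theta)/w(t_k)$ subconverge in $C^1_{loc}$ to a nonnegative solution $Z$ of $Z_{tt}+\Delta_\theta Z-4Z=0$ on $\R\times\Sph^5$. Then $|x|^{-2}Z$ is a nonnegative harmonic function on $\R^6\setminus\{0\}$. By the theorems of B\^ocher and Liouville it equals $A|x|^{-4}+B$. Thus $Z$ depends only on $t$, and $Z(0)=1$. It follows that
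\[
\frac{w'(t_k)}{w(t_k)}\to Z'(0),\qquad \frac{P(t_k)}{w(t_k)^2}\to Z'(0)^2-4 .
\]
The second limit is $0$ by Claim 1, which proves Claim 2.

\medskip
By Claim 2 there are $\eta>0$ and $T$ such that $|w'|\ge\frac32w$ whenever $t\ge T$ and $w(t)\le\eta$. Since $w>0$ and $\liminf w=0$, there is $t_0\ge T$ with $w(t_0)<\eta$ and $w'(t_0)<0$. After $t_0$ the derivative $w'$ cannot have a first zero, so $w'\le-\frac32w$ on $[t_0,\infty)$. This gives $u\le C|x|^{-1/2}$, and hence $-\Delta_gu\le C/|x|$. By \eqref{dist}, the function $-u-C|x|$ is superharmonic for large $C$. Lemma \ref{mp} applies to it and shows that $u$ is bounded, a contradiction.
\end{proof}

\section{Convergence to a Fowler solution}\label{s:4}

We recall the phase portrait of \eqref{ode} in the half-plane $\psi>0$. The energy
\[
H(\psi,\psi')=(\psi')^2-4\psi^2+16\psi^3
\]
is conserved. Its only critical point there is the nondegenerate minimum $(\frac16,0)$, where $H=-\frac1{27}$. Each level set with $-\frac1{27}<H<0$ is a single closed orbit, and orbits with $H\ge0$ approach the axis $\psi=0$. So the solutions on $\R$ with $\inf\psi>0$ are exactly the Fowler profiles, and they have $H<0$.

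\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{harnack} and Theorem \ref{lower}, $C^{-1}\le W\le C$. For any $t_k\to\infty$, the translates $W(t_k+t,\theta)$ subconverge in $C^1_{loc}$ to a solution of \eqref{cyl} with zero right-hand side and with the same bounds. By Theorem \ref{cgs} the limit does not depend on $\theta$. It is therefore a Fowler profile, and its energy is $P_\infty$. Writing $\xi=W-w$ and $z=\av{\xi^2}^{1/2}$, we conclude that
\begin{equation}\label{soft}
\sup_\theta|\xi|\to0,\qquad H(w,w')\to P_\infty<0\qquad\mbox{as }t\to\infty.
\end{equation}
The mean of \eqref{cyl} is
\begin{equation}\label{mean}
w''-4w+24w^2=-24z^2+O(e^{-2t}).
\end{equation}

\step{Step 1. Decay of the non-radial part.}
Subtracting \eqref{mean} from \eqref{cyl} gives
\[
\xi_{tt}+\Delta_\theta\xi+(48w-4)\xi+24(\xi^2-z^2)=O(e^{-2t}).
\]
Multiply by $\xi$ and take the mean. Since $\av{\xi}=0$, we have $\av{|\nabla_\theta\xi|^2}\ge5z^2$. Where $z>0$, the Cauchy--Schwarz inequality gives $zz''\ge\av{\xi\xi_{tt}}$. Hence
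\[
\mathcal Mz\ge-C_2e^{-2t}\quad\mbox{where }z>0,\qquad \mathcal M:=\frac{\ud^2}{\ud t^2}+48w-9+24\sup_\theta|\xi|.
\]
The function $\Phi=w^{3/2}$ satisfies the identity
\[
\Phi''+(48w-9)\Phi=\tfrac32w^{1/2}(w''-4w+24w^2)+\tfrac34w^{-1/2}H(w,w').
\]
By \eqref{soft} and \eqref{mean}, there are $c>0$ and $T>0$ such that $\mathcal M\Phi\le-2c$ on $[T,\infty)$. As $\Phi$ and $\Phi'$ are bounded, $\mathcal M(e^{-\gamma t}\Phi)\le-ce^{-\gamma t}$ there for some small $\gamma\in(0,1)$.

Choose $K>C_2/c$ with $z(T)\le Ke^{-\gamma T}\Phi(T)$, and let $\Psi=(Ke^{-\gamma t}+\eta)\Phi$ with $\eta>0$. The quotient $z/\Psi$ is at most $1$ at $T$ and tends to $0$ at infinity. If it had a maximum value $\mu>1$, then at the maximum point
\[
0\ge(z-\mu\Psi)''=\mathcal M(z-\mu\Psi)\ge-C_2e^{-2t}+cKe^{-\gamma t}>0,
\]
which is absurd. So $z\le\Psi$, and letting $\eta\to0$ gives $z=O(e^{-\gamma t})$. Since $\xi$ is uniformly bounded and uniformly Lipschitz on the five-dimensional sphere, $\sup_\theta|\xi|^7\le Cz^2$. Therefore
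\begin{equation}\label{xi}
W-w=O(e^{-2\gamma t/7}).
\end{equation}

\step{Step 2. Convergence of the mean.}
The right-hand side of \eqref{mean} is now $O(e^{-2\gamma t})$. So $X=(w,w')$ satisfies $\frac{\ud}{\ud t}H(X)=O(e^{-2\gamma t})$, and $H(X)=P_\infty+O(e^{-2\gamma t})$. Let $\Gamma$ be the level set $\{H=P_\infty\}$ in the half-plane. It is either a closed orbit, on which $\nabla H\ne0$, or the nondegenerate minimum of $H$. In both cases, since $X$ stays in a compact subset of the half-plane,
\[
\operatorname{dist}(X(t),\Gamma)\le C|H(X(t))-P_\infty|^{1/2}\le Ce^{-\gamma t}.
\]
Let $\tau$ be the period of $\Gamma$, or $\tau=1$ if $\Gamma$ is a point. On $[t,t+\tau]$, compare $X$ with the solution of \eqref{ode} that starts at a point of $\Gamma$ nearest to $X(t)$. That solution returns to its starting point, so Gronwall's inequality gives
\[
|w(t+\tau)-w(t)|\le Ce^{-\gamma t}.
\]
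Summing a geometric series, we see that $\psi(t)=\lim_{j\to\infty}w(t+j\tau)$ exists and that $w-\psi=O(e^{-\gamma t})$. As a limit of translates, $\psi$ is a Fowler profile. Together with \eqref{xi}, this gives $W=\psi\,(1+O(e^{-2\gamma t/7}))$, which is the assertion with $\alpha=2\gamma/7$.
\end{proof}

\end{document}
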